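\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Stopping Sets in Online Packing Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$ columns of a packing LP with $m$ rows and coefficients in $[0,1]$ are revealed in random order, and each variable must be fixed when its column appears. Molinaro and Ravi proved that a pricing algorithm, Robust DPA, is $(1-O(\epsilon))$-competitive once the right-hand sides are $\Omega(\frac{m^2}{\epsilon^2}\log\frac{m}{\epsilon})$, however large $n$ is. They perturb the columns and then cover all the classifications that prices can induce by a small family of witnesses.

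We give a short proof that looks only at the classification actually learned. Adding or deleting columns of negative reduced cost does not move the optimal price of least norm. The other columns therefore form a \emph{stopping set}, and a random sample splits a stopping set almost as evenly as it splits a fixed set. With this price the perturbation is unnecessary, and right-hand sides $\Omega(\frac{1}{\epsilon^2}\log\frac{m}{\epsilon}+\frac{m}{\epsilon^{3/2}})$ suffice.
\end{abstract}

\section{Introduction}

A natural way to allocate limited resources without knowing future demand is to watch the first requests, compute prices that would have served them well, and then accept the requests worth more than they cost. The difficulty in analyzing this rule is that the prices are fitted to the sample. Their behavior on the sample need not predict their behavior afterwards, and concentration inequalities for a fixed set of requests do not apply. The usual remedy is to prove concentration for all prices at once. We show that for packing LP's this can be avoided.

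\myparagraph{The Model.} An adversary fixes rewards $\pi_t\ge0$ and nonzero columns $a^t\in[0,1]^m$ for $t\in[n]$. They define the program
\begin{equation}\label{eq:LP}\tag{LP}
\OPT=\max\Big\{\sum_{t=1}^n\pi_tx_t \;:\; \sum_{t=1}^n a^t_ix_t\le B\ \text{ for all } i\in[m],\quad x\in[0,1]^n\Big\}.
\end{equation}
The algorithm knows $n$ and $B$. It sees the pairs $(\pi_t,a^t)$ in uniformly random order, commits to $x_t$ on arrival, and must remain feasible. As in \cite{AWY,MR}, the LP from which prices are computed is taken to be in \emph{general position}: no $p\in\R^m$ satisfies $\pi_t=pa^t$ for more than $m$ indices $t$. Whatever the columns are, an arbitrarily small random perturbation of the rewards ensures this almost surely.

\myparagraph{Related work.} For one row with unit coefficients, Kleinberg \cite{Kleinberg} obtained the optimal ratio $1-\Theta(1/\sqrt B)$. Learning prices from a sample was introduced by Devanur and Hayes \cite{DH} and extended to packing LP's by Feldman et al.\ \cite{FHKMS} and by Agrawal, Wang and Ye \cite{AWY}. The algorithm DPA of \cite{AWY} recomputes its prices whenever the sample doubles. Its analysis takes a union bound over about $n^m$ classifications and needs $B\ge\Omega(\frac m{\epsilon^2}\log\frac n\epsilon)$. Molinaro and Ravi \cite{MR} removed the dependence on $n$. Their main theorem \cite[Theorem 4.2]{MR} states that, for $\epsilon\in(0,1/100)$ and $B\ge\Omega(\frac{m^2}{\epsilon^2}\ln\frac m\epsilon)$, Robust DPA has expected value at least $(1-50\epsilon)\OPT$.

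Later work reached the optimal requirement with different algorithms, which also allow several options per request. Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV} solve a scaled primal LP at every arrival and need only $B\ge\Omega(\frac{\log m}{\epsilon^2})$. Theirs is the simplest proof we know of a guarantee independent of $n$. It bounds the expected optimum of a sampled LP from below, proves a tail bound for the dependent consumptions of different rounds, and combines the two round by round. Gupta and Molinaro \cite{GM} and Agrawal and Devanur \cite{AD} obtain comparable guarantees from regret bounds for online learning and estimates of $\OPT$. See \cite{GS} for a survey.

Our tools come from other areas. That slack constraints do not affect an optimum is the basis of the sampling bounds of Clarkson \cite{Clarkson} and of G\"artner and Welzl \cite{GW}, and stable sample compression \cite{HK} rests on a similar property. Stopping sets, and changes of measure on them, are standard in stochastic geometry \cite{Zuyev}; our definition is the finite version of the one used by Last and Molchanov \cite{LM}. Lemma~\ref{lem:count} is a consequence of Tuza's set-pair inequality \cite{Tuza}, and we reproduce its short proof.

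\myparagraph{Our results.} We prove the theorem of Molinaro and Ravi for their own algorithm, with $13$ in place of $50$ (Theorem~\ref{thm:robust}). Their description leaves open which optimal dual solution is used, and we take the price of least Euclidean norm. With this choice, DPA on the unperturbed columns is already $(1-11\epsilon)$-competitive for $B\ge\Omega(\frac1{\epsilon^2}\log\frac m\epsilon+\frac m{\epsilon^{3/2}})$ (Theorem~\ref{thm:dpa}). This improves on \cite{MR}, though not on \cite{KRTV}. We are not aware of an earlier guarantee for DPA itself that is independent of $n$.

The proof contains one probabilistic estimate, and its only union bound is over the $m$ rows. It needs no witnesses or covers, no lower bound on sampled optima, no control of the dependence between rounds and no regret bound. Beyond LP duality, the only result quoted is Hoeffding's inequality for a \emph{fixed} set. A separate paragraph (Appendix~\ref{app:ties}) extends Theorem~\ref{thm:robust} to every other choice of optimal duals, and only there is any of the geometry of \cite{MR} used.

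\myparagraph{High-level outline.} Each phase learns a price from a set $S$ of columns and applies it to an equally large set $T$. Let $A$ consist of the columns of $S\cup T$ with nonnegative reduced cost. By duality, the phase succeeds if $A$ occupies about as much of each budget in $T$ as in $S$ (Section~\ref{sec:value}), and the guarantees of the phases then telescope (Section~\ref{sec:dpa}). These two steps follow \cite{AWY,MR}.

The new step is the proof that $A$ is evenly split. Moving columns outside $A$ into or out of the sample does not change $A$ (Section~\ref{sec:stopping}). This property alone implies that $A$ is at most $d+1$ times as likely to have size $d$ and be split in given proportions as a fixed $d$-element set is to be split in those proportions (Section~\ref{sec:conc}). The factor $d+1$ takes the place of the $n^m$ classifications of \cite{AWY} and the witnesses of \cite{MR}.

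\section{OTP for arbitrary columns}\label{sec:otp}

This section analyzes a single phase, the one-time pricing algorithm $(s,\delta)$-OTP of \cite{MR}. For a set $R$ of indices and weights $w$, write $w(R)=\sum_{t\in R}w_t$. In particular, $\pi(R)$ is the reward of $R$ and $a_i(R)$ is its occupation of budget $i$.

\myparagraph{Sampled LP's.} For $R\subseteq[n]$ and $c\ge0$ define the convex function
\[
D_{R,c}(p)=c\sum_{i=1}^m p_i+\sum_{t\in R}(\pi_t-pa^t)^+,\qquad p\in\R^m_+ .
\]
By LP duality, its minimum is the optimum of \eqref{eq:LP} restricted to the columns in $R$ with right-hand side $c$, and its minimizers are the optimal dual prices. Let $\OPT(s)$ denote this optimum when $R$ consists of the first $s$ arrivals and $c=\frac snB$.

\myparagraph{Algorithm $(s,\delta)$-OTP.} Fix an integer $1\le s\le n/2$ and $\delta\in(0,1/2]$, and put $b=\frac snB$. Let $S$ index the first $s$ arrivals and $T$ the next $s$, and let $U=S\cup T$. For a set $R$ of any size, let $p^R$ be the minimizer of $D_{R,(1-\delta)b}$ of least Euclidean norm. It is unique because the minimizers form a nonempty closed convex set.
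\begin{enumerate}
\item Observe the columns in $S$ and compute $p^S$.
\item Set $x_t=1$ for each arriving $t\in T$ with $\pi_t>p^Sa^t$, stopping for good if this would take the occupation of some budget above $b$. All other variables are $0$.
\end{enumerate}

\begin{theorem}\label{thm:otp}
Suppose that $\delta b\ge2m$ and $\delta^2b\ge320\ln\frac{16m}\delta$. Then the expected value of $(s,\delta)$-OTP is at least $(1-2\delta)\,\E[\OPT(2s)]-\E[\OPT(s)]$.
\end{theorem}

We assume these hypotheses throughout the section. We also condition on $U$, so that $S$ is a uniformly random half of $U$. Define
\[
A(R)=\{t\in U:\pi_t\ge p^Ra^t\}\quad\text{for } R\subseteq U,\qquad A=A(S),\qquad X=\{t\in U:\pi_t>p^Sa^t\}.
\]
The algorithm tries to accept $X\cap T$. By general position,
\begin{equation}\label{eq:ties}
X\subseteq A\qquad\text{and}\qquad a_i(A\setminus X)\le m\le\delta b/2\quad\text{for all } i.
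\end{equation}
Call the sample \emph{balanced} if $|a_i(A\cap T)-a_i(A\cap S)|\le\delta b/2$ for all $i\in[m]$.

\begin{lemma}\label{lem:balanced}
For every $U$, the sample is balanced with probability at least $1-\delta/2$.
\end{lemma}

We first deduce the theorem from this lemma, and then prove the lemma.

\subsection{From balance to value}\label{sec:value}

Optimality of the price controls the occupation of $A$ within the sample.

\begin{lemma}\label{lem:cs}
For every $S$ and $i$ we have $a_i(A\cap S)\le(1-\delta/2)b$. If $p^S_i>0$, then also $a_i(A\cap S)\ge(1-\delta)b$.
\end{lemma}

\begin{proof}
At the minimizer $p^S$, the right derivative of $D_{S,(1-\delta)b}$ in coordinate $i$ is $(1-\delta)b-a_i(X\cap S)$, and it is nonnegative. With \eqref{eq:ties} this gives the first claim. If $p_i^S>0$, the left derivative is $(1-\delta)b-a_i(A\cap S)$, and it is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:otp}]
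Suppose the sample is balanced, and write $p=p^S$. By Lemma~\ref{lem:cs} and \eqref{eq:ties}, $a_i(X\cap T)\le b$ for all $i$, and $a_i(X\cap T)\ge(1-2\delta)b$ whenever $p_i>0$. So the algorithm accepts all of $X\cap T$ and earns
\[
\pi(X\cap T)=\sum_i p_i\,a_i(X\cap T)+\sum_{t\in T}(\pi_t-pa^t)^+\ \ge\ D_{T,(1-2\delta)b}(p).
\]
Shrinking the budget cannot increase the optimum, so $\OPT(s)\ge D_{S,(1-\delta)b}(p)$. Adding the two inequalities,
\[
\pi(X\cap T)+\OPT(s)\ \ge\ D_{U,(2-3\delta)b}(p)\ \ge\ (1-\tfrac{3\delta}2)\,D_{U,2b}(p)\ \ge\ (1-\tfrac{3\delta}2)\,\OPT(2s).
\]
Rewards are nonnegative, so in every scenario the algorithm earns at least
\[
\mathbf 1\{\text{balanced}\}\,(1-\tfrac{3\delta}2)\,\OPT(2s)-\OPT(s).
\]
The value $\OPT(2s)$ is determined by $U$. Take the expectation given $U$ using Lemma~\ref{lem:balanced}, note that $(1-\frac\delta2)(1-\frac{3\delta}2)\ge1-2\delta$, and average over $U$.
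\end{proof}

\subsection{Connection to stopping sets}\label{sec:stopping}

\begin{definition}[Stopping set]
A map $Z:2^W\to2^W$ is a \emph{stopping set} on the finite set $W$ if $R'\cap Z(R)=R\cap Z(R)$ implies $Z(R')=Z(R)$.
\end{definition}

\begin{lemma}\label{lem:stopping}
The map $R\mapsto A(R)$ is a stopping set on $U$.
\end{lemma}

\begin{proof}
Suppose $R'\cap A(R)=R\cap A(R)$. Write $p=p^R$ and drop the subscript $(1-\delta)b$. Every $t$ in the symmetric difference of $R$ and $R'$ has $\pi_t<pa^t$, so $D_{R'}=D_R$ near $p$. Hence $p$ is a local minimizer of $D_{R'}$, and by convexity a global one. If $D_{R'}$ had a minimizer of smaller norm, a short step from $p$ towards it would give a minimizer of $D_R$ of smaller norm. Thus $p^{R'}=p$, and so $A(R')=A(R)$.
\end{proof}

\subsection{Concentration for stopping sets}\label{sec:conc}

Call $(Z(R),\,Z(R)\cap R)$ the \emph{outcome} of $Z$ at $R$. The number of outcomes of given sizes has a bound that does not involve the ground set.

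\begin{lemma}\label{lem:count}
A stopping set has at most $(d+1)\binom du$ distinct outcomes $(F,G)$ with $|F|=d$ and $|G|=u$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. Otherwise, put each element in $R$ independently with probability $r=u/d$. By the stopping property, an outcome $(F,G)$ occurs exactly when $R\cap F=G$, which has probability $r^u(1-r)^{d-u}$. Since $u$ is the most likely of the $d+1$ values of a $\mathrm{Binomial}(d,r)$ variable, this probability is at least $1/\big((d+1)\binom du\big)$. Distinct outcomes are disjoint events, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:moment}
Fix $w\in[0,1]^U$ and $\lambda\in(0,1]$, and let $\Delta=|w(A\cap T)-w(A\cap S)|$. Then
\[
\E\exp\big(\lambda\Delta-\lambda^2w(A)\big)\le32/\lambda^4 .
\]
\end{lemma}

\begin{proof}
The set $A$ does not depend on $w$, so the left-hand side is convex in $w$. We may therefore assume that $w$ is the indicator of a set $W\subseteq U$. For each $d\le|W|$, fix a set $F_d\subseteq W$ of size $d$. We claim that
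\begin{equation}\label{eq:compare}
\Pr\big(|A\cap W|=d,\ |A\cap W\cap S|=u\big)\ \le\ (d+1)\,\Pr\big(|F_d\cap S|=u\big).
\end{equation}
It suffices to prove this conditionally on $S\setminus W=S_0$. By Lemma~\ref{lem:stopping}, the map $R\mapsto A(S_0\cup R)\cap W$ is a stopping set on $W$. It is evaluated at $R=S\cap W$, a uniformly random subset of $W$ of a fixed size. By symmetry, each outcome $(F,G)$ of sizes $(d,u)$ has conditional probability $\Pr(S\cap F=G)=\Pr(|F_d\cap S|=u)/\binom du$. Lemma~\ref{lem:count} now gives \eqref{eq:compare}.

On the event on the left of \eqref{eq:compare} we have $w(A)=d$ and $\Delta=|d-2u|$. Hoeffding's inequality for the fixed sets $F_d$ (Appendix~\ref{app:hoeffding}) therefore bounds the expectation by
\[
\sum_{d\le|W|}(d+1)\,e^{-\lambda^2d}\;\E\exp\Big(\lambda\,\big|d-2|F_d\cap S|\big|\Big)
\ \le\ 2\sum_{d\ge0}(d+1)\,e^{-\lambda^2d/2}
\ =\ \frac2{(1-e^{-\lambda^2/2})^2}.
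\]
Finally, $1-e^{-\lambda^2/2}\ge\lambda^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Fix a row $i$ and apply Lemma~\ref{lem:moment} with $w_t=a_i^t$ and $\lambda=\delta/8\le1/4$. Lemma~\ref{lem:cs} gives $w(A)\le2b+\Delta$. So if $\Delta>\delta b/2=4\lambda b$, then
\[
\lambda\Delta-\lambda^2w(A)\ \ge\ \lambda(1-\lambda)\Delta-2\lambda^2b\ \ge\ \lambda^2b .
\]
By Markov's inequality and a union bound over the rows, the sample is unbalanced with probability at most
\begin{equation}\label{eq:fail}
m\cdot\frac{32}{\lambda^4}\cdot e^{-\delta^2b/64}\ \le\ \frac{2^{17}m}{\delta^4}\Big(\frac\delta{16m}\Big)^5\ \le\ \frac\delta2 .
\end{equation}
This proves the lemma, and with it Theorem~\ref{thm:otp}.
\end{proof}

\section{DPA}\label{sec:dpa}

We now chain the phases together. As in \cite{MR}, we assume that $J=\log_2(1/\epsilon)$ and $\epsilon n$ are integers.\footnote{Otherwise round $\epsilon$ down to a power of two, and insert null columns ($\pi_t=0$, $a^t=0$) at uniformly random positions. Null columns contribute nothing to any reward or occupation, so \eqref{eq:ties} is unaffected. Only the constants in the requirement on $B$ change.}

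\myparagraph{Algorithm DPA.} For $j=0,\dots,J-1$, run $(s_j,\delta_j)$-OTP with $s_j=2^j\epsilon n$ and $\delta_j=\sqrt{\epsilon/2^j}$. Phase $j$ decides arrivals $s_j+1,\dots,2s_j$, and the first $\epsilon n$ arrivals are rejected. This is the algorithm of \cite{AWY}, with a separate budget for each phase as in \cite{MR}.

\begin{theorem}\label{thm:dpa}
Let $\epsilon\le1/4$ and $B\ge\max\big\{\frac{320}{\epsilon^2}\ln\frac{16m}\epsilon,\ \frac{2m}{\epsilon^{3/2}}\big\}$. Then DPA is always feasible and has expected value at least $(1-11\epsilon)\OPT$.
\end{theorem}

\begin{proof}
Phase $j$ uses at most $b_j=2^j\epsilon B$ of each budget, and $\sum_{j<J}b_j\le B$. Theorem~\ref{thm:otp} applies to every phase, because $\epsilon\le\delta_j\le1/2$, $\delta_j^2b_j=\epsilon^2B$ and $\delta_jb_j\ge\epsilon^{3/2}B$.

Let $V_j=\E[\OPT(2^j\epsilon n)]$, so that $V_J=\OPT$. If $p^*$ minimizes $D_{[n],B}$ and $R$ indexes the first $2^j\epsilon n$ arrivals, then
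\[
V_j\le\E\big[D_{R,\,2^j\epsilon B}(p^*)\big]=2^j\epsilon\,D_{[n],B}(p^*)=2^j\epsilon\,\OPT .
\]
Hence the expected value of DPA is at least
\[
\sum_{j<J}\big((1-2\delta_j)V_{j+1}-V_j\big)
=V_J-V_0-2\sum_{j<J}\delta_jV_{j+1}
\ \ge\ \Big(1-\epsilon-4\epsilon^{3/2}\sum_{j<J}2^{j/2}\Big)\OPT .
\]
The last sum is at most $\epsilon^{-1/2}/(\sqrt2-1)$, and $4/(\sqrt2-1)<10$.
\end{proof}

\section{Robust DPA}\label{sec:robust}

Theorem~\ref{thm:dpa} already gives an online algorithm with the guarantee of \cite{MR}, under a weaker hypothesis. To recover the statement about their particular algorithm, it remains to check that its perturbation does no harm.

\myparagraph{Algorithm Robust DPA.} Let $\eta=\frac\epsilon{m+1}$, and let $Q$ consist of the vectors in $\{0,\eta,2\eta,\dots,1\}^m$ with largest entry $1$. Replace each arriving column by $\tilde a^t=\|a^t\|_\infty\,q^t$, where $q^t\in Q$ is nearest to $a^t/\|a^t\|_\infty$ in the $\ell_\infty$ norm. Run DPA on the \emph{perturbed LP}, which has columns $(\pi_t,\tilde a^t)$ and right-hand side $(1-\epsilon)B$.

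The next lemma is essentially \cite[Lemma 3.1]{MR}. It is proved in Appendix~\ref{app:perturb}.

\begin{lemma}\label{lem:perturb}
Every feasible solution of the perturbed LP is feasible for \eqref{eq:LP}, and the optimum of the perturbed LP is at least $(1-2\epsilon)\OPT$.
\end{lemma}

\begin{theorem}\label{thm:robust}
There is an absolute constant $C$ such that, if $\epsilon\in(0,1/100)$ and $B\ge C\frac{m^2}{\epsilon^2}\ln\frac m\epsilon$, then Robust DPA is always feasible for \eqref{eq:LP} and has expected value at least $(1-13\epsilon)\OPT$.
\end{theorem}

\begin{proof}
For large $C$, the right-hand side $(1-\epsilon)B$ satisfies the hypothesis of Theorem~\ref{thm:dpa}. By that theorem and Lemma~\ref{lem:perturb}, the output is feasible and has expected value at least $(1-11\epsilon)(1-2\epsilon)\OPT\ge(1-13\epsilon)\OPT$.
\end{proof}

The theorem remains true if each phase uses an arbitrary optimal price instead of the one of least norm; see Appendix~\ref{app:ties}.

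\section{Open problems}

The term $m/\epsilon^{3/2}$ in Theorem~\ref{thm:dpa} comes only from the columns of reduced cost zero, through \eqref{eq:ties}. Can a pricing algorithm that solves $O(\log\frac1\epsilon)$ LP's avoid this term and keep an equally short analysis?

A second question concerns requests with several options. There the price also determines which option a request takes, so its weight is not fixed in advance and Lemma~\ref{lem:moment} does not apply. We do not know whether a stopping-set argument extends to this setting.

\appendix

\section{Hoeffding's inequality for sampling without replacement}\label{app:hoeffding}

\begin{lemma}[Theorem 4 in \cite{Hoeffding}]
Let $Y$ and $Y'$ be the sums of $d$ uniform draws from a finite list of real numbers, made without and with replacement respectively. Then $\E f(Y)\le\E f(Y')$ for every continuous convex $f$.
\end{lemma}

Let $S$ be a uniformly random half of $U$, and let $F\subseteq U$ be a fixed set of size $d$. Then $Y=d-2|F\cap S|$ is distributed as the sum of $d$ draws without replacement from a list with equally many entries $+1$ and $-1$. Therefore
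\begin{equation}\label{eq:hoeffding}
\E\,e^{\lambda|Y|}\ \le\ \E\,e^{\lambda Y}+\E\,e^{-\lambda Y}\ \le\ 2(\cosh\lambda)^d\ \le\ 2e^{\lambda^2d/2}.
\end{equation}

\section{Proof of Lemma~\ref{lem:perturb}}\label{app:perturb}

For $x\ge0$, let $\ell(x)=\|\sum_ta^tx_t\|_\infty$ and $\tilde\ell(x)=\|\sum_t\tilde a^tx_t\|_\infty$. The columns are nonnegative and $\|\tilde a^t\|_\infty=\|a^t\|_\infty$, so $\sum_t\|a^t\|_\infty x_t$ is at most both $m\ell(x)$ and $m\tilde\ell(x)$. Since $\|\tilde a^t-a^t\|_\infty\le\eta\|a^t\|_\infty$, we get
\[
|\ell(x)-\tilde\ell(x)|\le\epsilon\min\{\ell(x),\tilde\ell(x)\}.
\]
Thus $\tilde\ell(x)\le(1-\epsilon)B$ implies $\ell(x)\le B$. Conversely, if $x^*$ is optimal for \eqref{eq:LP}, then $\tilde\ell(x^*)\le(1+\epsilon)B$, so $(1-2\epsilon)x^*$ is feasible for the perturbed LP. \qed

\section{Proof of Theorem~\ref{thm:robust} for arbitrary optimal prices}\label{app:ties}

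The least-norm rule entered only through \eqref{eq:compare}, in the proof of Lemma~\ref{lem:moment}. For the perturbed columns, a direct count gives a substitute that is valid for any price. It borrows two ideas from \cite{MR}: prices select prefixes along each ray, and hyperplane arrangements have few cells.

As before, assume by convexity that $w$ is the indicator of $W$. The perturbed columns lie on $K=|Q|\le(3m/\epsilon)^m$ rays. On each ray, sort the columns of $W$ by decreasing $\pi_t/\|\tilde a^t\|_\infty$. A set $\{t\in W:\pi_t\ge p\tilde a^t\}$ meets each ray in a prefix. If it has size $d$, it therefore lies among the first $d$ columns of each ray, a fixed collection of at most $Kd$ columns. Now $N$ closed halfspaces in $\R^m$ determine at most $\sum_{k\le m}\binom Nk\le(N+1)^m$ membership patterns: enlarge them slightly, so that each pattern occurs on an open cell, and count the cells of the arrangement \cite[Section 6.1]{Matousek}. So $A\cap W$ has at most $(Kd+1)^m\le K^m\,m!\binom{d+m}m$ possible values of size $d$. Summing \eqref{eq:hoeffding} over these values,
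\[
\E\exp\big(\lambda\Delta-\lambda^2w(A)\big)\ \le\ 2K^m\,m!\sum_{d\ge0}\binom{d+m}m e^{-\lambda^2d/2}\ \le\ 2K^m\,m!\,(4/\lambda^2)^{m+1}=:M .
\]
In every phase $\lambda=\delta/8\ge\epsilon/8$, so $\ln M=O(m^2\ln\frac m\epsilon)$, while $\delta^2b=\epsilon^2(1-\epsilon)B$. With $M$ in place of $32/\lambda^4$, the bound \eqref{eq:fail} becomes $mMe^{-\delta^2b/64}$, which is at most $\epsilon/2\le\delta/2$ when $C$ is large enough. Thus Lemma~\ref{lem:balanced} holds, and the rest of the proof is unchanged. \qed

\end{document}
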